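\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\keywords{asymptotic expansions, error bounds, Hurwitz zeta function, basic terminant}
\subjclass[2010]{41A60, 30E15, 11M35}

\begin{document}

\title[Error bounds for the Hurwitz zeta function]{A short proof of the error bounds for the asymptotic expansion of the Hurwitz zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nemes' representations and bounds for the remainder in the large-$a$ expansion of $\zeta(s,a)$. The three representations come from a single integral with the non-negative kernel $1-\cos(xt)$. The two explicit bounds and the enveloping property then follow from one inequality, which expresses the positivity of the cosine transforms of $e^{-u}$ and $e^{-u^2}$. One of the bounds is sharpened in the process.
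\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

For $|\arg a|<\pi$, the Hurwitz zeta function $\zeta(s,a)$ is the analytic continuation to all $s\neq1$ of the sum $\sum_{n=0}^\infty (n+a)^{-s}$, $\Re(s)>1$. Powers take their principal values. This paper concerns the remainder $R_N(s,a)$, $N\geq 1$, of its large-$a$ expansion:
\begin{equation}\label{def}
\zeta(s,a)=\frac12a^{-s}+\frac{a^{1-s}}{s-1}+a^{1-s}\left(\sum_{n=1}^{N-1}T_n(s,a)+R_N(s,a)\right),\qquad
T_n(s,a)=\frac{B_{2n}}{(2n)!}\frac{(s)_{2n-1}}{a^{2n}}.
\end{equation}
Here $(s)_n=s(s+1)\cdots(s+n-1)$, and $B_{2n}=B_{2n}(0)$, where $B_{2n}(t)$ is the Bernoulli polynomial.

Backlund \cite{Backlund} estimated this remainder for positive integer $a$. Katsurada \cite{Katsurada} and Paris \cite{Paris} obtained exact expressions for it by means of Mellin--Barnes integrals. Nemes \cite[Theorems 1.1--1.3]{Nemes} gave three representations and three bounds for complex $s$ and $a$, and showed that the expansion is enveloping for real variables. Our aim is to prove all three of his theorems by a shorter argument.

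The statements involve Dingle's basic terminant \cite{Dingle}, normalised as in \cite{Nemes},
\begin{equation}\label{Pidef}
\Pi_p(w)=\frac{w^p}{2}\left(e^{\frac\pi2ip}e^{iw}\Gamma(1-p,we^{\frac\pi2i})+e^{-\frac\pi2ip}e^{-iw}\Gamma(1-p,we^{-\frac\pi2i})\right),
\end{equation}
and the polylogarithm $\operatorname{Li}_{1-s}(z)=\sum_{k=1}^\infty k^{s-1}z^k$, $|z|<1$. In the theorems and their proofs, $N$ is a positive integer, $s\neq1$ is a complex number with $\Re(s)>1-2N$, and
\[
p=s+2N-1,\qquad q=\Re(p)>0,\qquad M=\max(1,e^{-\Im(s)\arg a}),\qquad
\chi(q)=\pi^{\frac12}\frac{\Gamma\left(\frac q2+1\right)}{\Gamma\left(\frac q2+\frac12\right)}.
\]

The first theorem contains the representations.

\begin{theorem}\label{thm1}
If $|\arg a|<\frac\pi2$, then
\begin{equation}\label{rep1}
R_N(s,a)=(-1)^{N+1}\frac{2}{\Gamma(s)}\frac{1}{(2\pi a)^{2N}}\int_0^{+\infty}\frac{u^{s+2N-2}}{1+(u/2\pi a)^2}\operatorname{Li}_{1-s}(e^{-u})\,du.
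\end{equation}
If $|\arg a|<\pi$, then
\begin{align}
R_N(s,a)&=(-1)^{N+1}2\frac{(s)_{2N-1}}{(2\pi a)^{2N}}\sum_{k=1}^\infty\frac{\Pi_p(2\pi ak)}{k^{2N}},\label{rep2}\\
R_N(s,a)&=\frac{(s)_{2N}}{(2N)!}a^{s-1}\int_0^{+\infty}\frac{B_{2N}-B_{2N}(t-\lfloor t\rfloor)}{(t+a)^{s+2N}}\,dt.\label{rep3}
\end{align}
\end{theorem}

The second compares the remainder with the first omitted term.

\begin{theorem}\label{thm2}
If $|\arg a|<\pi$, then
\begin{align}
|R_N(s,a)|&\le|T_N(s,a)|\sup_{r\ge1}|\Pi_p(2\pi ar)|,\label{bd1}\\
|R_N(s,a)|&\le|T_N(s,a)|\frac{|p|}{q}\sec^{q+1}\Big(\frac{\arg a}{2}\Big)M.\label{bd2}
\end{align}
If $|\arg a|\le\frac\pi2$, then
\begin{equation}\label{bd3}
|R_N(s,a)|\le|T_N(s,a)|\frac{|p|}{q}\chi(q)M.
\end{equation}
\end{theorem}

The bound \eqref{bd3} is stronger than its counterpart in \cite{Nemes}, where the factor multiplying $|T_N(s,a)|$ is $1+\frac{|p|}{q}\chi(q)M$. The third theorem is the enveloping property.

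\begin{theorem}\label{thm3}
If $s$ is real and $a>0$, then $R_N(s,a)=T_N(s,a)\theta_N(s,a)$ with $0<\theta_N(s,a)<1$.
\end{theorem}

Apart from the gamma and beta integrals and the elementary cosine transforms \eqref{cos}, the only formula that we use without proof is the Fourier series \cite[eq.~24.8.1]{NIST}
\begin{equation}\label{fourier}
\frac{B_{2n}(t-\lfloor t\rfloor)}{(2n)!}=2(-1)^{n+1}\sum_{k=1}^\infty\frac{\cos(2\pi kt)}{(2\pi k)^{2n}},\qquad n\ge1,\quad t\in\mathbb R.
\end{equation}

Theorem \ref{thm1} is proved in Section \ref{sec2}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec3}. Section \ref{sec4} compares the argument with earlier work. Appendix \ref{appa} rewrites the definition \eqref{Pidef} as an integral.

\section{Proof of the representations for the remainder term}\label{sec2}

We prove the three formulae in reverse order, each of the last two being obtained from the one before.

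Formula \eqref{rep3} is an instance of Euler--Maclaurin summation, which we carry out in full. Put
\begin{equation}\label{K}
K_n(t)=\frac{B_{2n}-B_{2n}(t-\lfloor t\rfloor)}{(2n)!}=2(-1)^{n+1}\sum_{k=1}^\infty\frac{1-\cos(2\pi kt)}{(2\pi k)^{2n}},
\end{equation}
and let $f(t)=(t+a)^{-s}$ and $J_n=\int_0^{+\infty}K_n(t)f^{(2n)}(t)\,dt$. Then \eqref{rep3} says that $J_N=a^{1-s}R_N(s,a)$. Both sides are analytic in $s$ for $\Re(s)>1-2N$, $s\ne1$, so we may assume that $\Re(s)>1$. On $[j,j+1]$ we have $K_1(t)=\frac12(t-j)(j+1-t)$, and two integrations by parts give
\[
\int_j^{j+1}K_1(t)f''(t)\,dt=\frac{f(j)+f(j+1)}{2}-\int_j^{j+1}f(t)\,dt.
\]
Summation over $j\ge0$ settles the case $N=1$. For $n\geq1$, the series \eqref{K} shows that the periodic function $K_{n+1}$ is of class $C^2$, with $K_{n+1}(0)=K_{n+1}'(0)=0$ and $K_{n+1}''=K_n-B_{2n}/(2n)!$. Integrating by parts twice, we get
\[
J_{n+1}=\int_0^{+\infty}K_{n+1}''(t)f^{(2n)}(t)\,dt=J_n+\frac{B_{2n}}{(2n)!}f^{(2n-1)}(0)=J_n-a^{1-s}T_n(s,a).
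\]
By \eqref{def}, $a^{1-s}R_n(s,a)$ obeys the same recurrence, and \eqref{rep3} follows.

The rest of the proof rests on the identity
\begin{equation}\label{key}
\Pi_p(ax)=\frac pa\int_0^{+\infty}\frac{1-\cos(xt)}{(1+t/a)^{p+1}}\,dt,\qquad x>0,\quad|\arg a|<\pi.
\end{equation}
To obtain it, write Proposition \ref{propA} as $\Pi_p(ax)=\int_0^{+\infty}x\sin(xt)(1+t/a)^{-p}\,dt$ and integrate by parts. The boundary terms vanish because $q>0$. Since $(s)_{2N}=(s)_{2N-1}\,p$, formula \eqref{rep3} reads
\[
R_N(s,a)=\frac{(s)_{2N-1}}{a^{2N}}\,\frac pa\int_0^{+\infty}\frac{K_N(t)}{(1+t/a)^{p+1}}\,dt.
\]
The series \eqref{K} converges uniformly and $(1+t/a)^{-p-1}$ is absolutely integrable, so we may integrate term by term. By \eqref{key} with $x=2\pi k$, the result is \eqref{rep2}.

Finally, let $|\arg a|<\frac\pi2$, so that $\Re(1/a)>0$. Take $x=2\pi k$ in \eqref{key}, insert the gamma integral
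\[
\frac{p}{(1+t/a)^{p+1}}=\frac{k^{p+1}}{\Gamma(p)}\int_0^{+\infty}u^pe^{-ku}e^{-kut/a}\,du,
\]
and integrate first with respect to $t$. The double integral converges absolutely, since $\int_0^{+\infty}|e^{-kut/a}|\,dt$ is a constant multiple of $1/u$. As $\int_0^{+\infty}(1-\cos(xt))e^{-\lambda t}\,dt=\lambda^{-1}(1+\lambda^2/x^2)^{-1}$ for $\Re(\lambda)>0$, we find
\[
\frac{\Pi_p(2\pi ak)}{k^{2N}}=\frac{1}{\Gamma(p)}\int_0^{+\infty}\frac{u^{p-1}}{1+(u/2\pi a)^2}\,k^{s-1}e^{-ku}\,du.
\]
The denominator is bounded away from zero, so the integral of the absolute value is $\mathcal O(k^{-2N})$. We may therefore sum over $k$ under the integral sign. Because $(s)_{2N-1}/\Gamma(p)=1/\Gamma(s)$, this turns \eqref{rep2} into \eqref{rep1}. \qed

\section{Proof of the error bounds}\label{sec3}

By \eqref{fourier} at $t=0$, formula \eqref{rep2} states that
\begin{equation}\label{mean}
R_N(s,a)=T_N(s,a)\theta_N(s,a),\qquad\theta_N(s,a)=\frac{1}{\zeta(2N)}\sum_{k=1}^\infty\frac{\Pi_p(2\pi ak)}{k^{2N}}.
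\end{equation}
Thus $\theta_N(s,a)$ is an average, with positive weights, of the numbers $\Pi_p(2\pi ak)$. This proves \eqref{bd1}, and reduces the other assertions to estimates for $\Pi_p(ax)$, $x>0$.

These all follow from one inequality. For $m\in\{1,2\}$, let $h_m(u)=q(1+u^m)^{-(q+1)/m}$. Then, for every $y>0$,
\begin{equation}\label{ineq}
0<\int_0^{+\infty}(1-\cos(yu))h_m(u)\,du<\int_0^{+\infty}h_m(u)\,du=\begin{cases}1&\text{if }m=1,\\ \chi(q)&\text{if }m=2.\end{cases}
\end{equation}
The first inequality is clear, and the last integral is a beta integral. The second inequality says that the cosine transform of $h_m$ is positive. With $\alpha=(q+1)/m$, we have
\[
h_m(u)=\frac{q}{\Gamma(\alpha)}\int_0^{+\infty}\lambda^{\alpha-1}e^{-\lambda}e^{-\lambda u^m}\,d\lambda.
\]
As $h_m$ is integrable, Fubini's theorem reduces the claim to the positivity of
\begin{equation}\label{cos}
\int_0^{+\infty}e^{-\lambda u}\cos(yu)\,du=\frac{\lambda}{\lambda^2+y^2}\quad\text{and}\quad
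\int_0^{+\infty}e^{-\lambda u^2}\cos(yu)\,du=\frac12\sqrt{\frac\pi\lambda}\,e^{-y^2/(4\lambda)},
\end{equation}
which proves \eqref{ineq}.

Now put $\varphi=\arg a$ and $y=|a|x$. The substitution $t=|a|u$ in \eqref{key} gives
\begin{equation}\label{scaled}
\Pi_p(ax)=pe^{-i\varphi}\int_0^{+\infty}\frac{1-\cos(yu)}{(1+ue^{-i\varphi})^{p+1}}\,du.
\end{equation}
If $s$ is real and $a>0$, the right-hand side is the first integral in \eqref{ineq} with $m=1$. Hence $0<\Pi_p(ax)<1$, and Theorem \ref{thm3} follows from \eqref{mean}.

In general, $\arg(1+ue^{-i\varphi})$ lies between $0$ and $-\varphi$, and so
\[
|\Pi_p(ax)|\le|p|M\int_0^{+\infty}\frac{1-\cos(yu)}{|1+ue^{-i\varphi}|^{q+1}}\,du.
\]
For the denominator we have
\begin{align*}
|1+ue^{-i\varphi}|&\ge\Re\big(e^{i\varphi/2}+ue^{-i\varphi/2}\big)=(1+u)\cos\tfrac\varphi2&&\text{if }|\varphi|<\pi,\\
|1+ue^{-i\varphi}|&=(1+2u\cos\varphi+u^2)^{\frac12}\ge(1+u^2)^{\frac12}&&\text{if }|\varphi|\le\tfrac\pi2.
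\end{align*}
Applying \eqref{ineq} with $m=1$ and $m=2$, respectively, we obtain
\begin{equation}\label{Pibd}
|\Pi_p(ax)|\le\frac{|p|}{q}M\times\begin{cases}\sec^{q+1}\frac\varphi2&\text{if }|\varphi|<\pi,\\ \chi(q)&\text{if }|\varphi|\le\frac\pi2,\end{cases}
\end{equation}
for all $x>0$. Together with \eqref{bd1}, this gives \eqref{bd2} and \eqref{bd3}. \qed

\section{Discussion}\label{sec4}

The proof in \cite{Nemes} has two independent starting points, both quoted from the literature. One is a Laplace integral for $R_N(s,a)$. Combined with a partial fraction identity from Temme's book and a Stieltjes-type integral for $\Pi_p(w)$, it leads to \eqref{rep1} and \eqref{rep2}. The other is an Euler--Maclaurin remainder, which leads to \eqref{rep3}. Each of the three formulae is then continued analytically in $a$, and for \eqref{rep2} this uses the behaviour of $\Pi_p(w)$ at infinity. The series \eqref{fourier} is needed there as well, for the bounds. In the present proof, \eqref{key} links the three formulae directly in their full sectors. The Laplace integral for the remainder, the partial fractions, the asymptotics of the terminant and the continuations in $a$ all drop out.

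The bounds are also proved by separate arguments in \cite{Nemes}. The enveloping property comes from the Stieltjes-type integral, and \eqref{bd2} from a comparison of $R_N(s,a)$ with $R_N(\Re(s),|a|)$. The weaker form of \eqref{bd3} comes from splitting off the term $T_N(s,a)$ and using $|B_{2N}(t-\lfloor t\rfloor)|\le|B_{2N}|$. Here all three are cases of \eqref{ineq}. Keeping the kernel $1-\cos(yu)$ intact is what removes the additive term $1$ from \eqref{bd3}. The estimate \eqref{Pibd} shows in addition that \eqref{bd1} is always at least as sharp as \eqref{bd2} and \eqref{bd3}. We do not claim that \eqref{bd3} is optimal: for real $s$, the factor $1+\frac12\chi(p)$ found in \cite[Section 5]{Nemes} is smaller as soon as $\chi(p)>2$.

The individual tools are classical. The derivation of \eqref{rep3} is the usual one for the Euler--Maclaurin formula \cite[Chapter 8]{Olver}. Inserting a Fourier series into its remainder is the familiar passage to Poisson summation, applied to the zeta function by Mordell \cite{Mordell}; the analogue for $\log\Gamma$ is Bourguet's formula (see \cite{Stieltjes}). The first lower bound for $|1+ue^{-i\varphi}|$ underlies Stieltjes' error bound for Stirling's series \cite{Stieltjes}. The second was used for that series by Brent \cite{Brent}, and both appear in \cite{Nemes}. Proving the positivity of a Fourier transform by mixing exponentials or Gaussians is a standard device (cf.\ Schoenberg \cite{Schoenberg}). What we add is the use of \eqref{key} as the common source of all the statements, and the treatment of the bounds through \eqref{ineq}.

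\appendix

\section{An integral for the basic terminant}\label{appa}

The following formula is known: it combines \cite[eq.~8.21.22]{NIST} with the expression for $\Pi_p(w)$ in terms of generalised trigonometric integrals given in \cite[Section 1]{Nemes2}. We verify it from the definition so that the paper is self-contained.

\begin{proposition}\label{propA}
If $\Re(p)>0$ and $|\arg w|<\pi$, then, as an improper integral,
\[
\Pi_p(w)=\int_0^{+\infty}\frac{\sin t}{(1+t/w)^p}\,dt.
\]
\end{proposition}

\begin{proof}
By definition, $\Gamma(1-p,z)=\int_z^{+\infty}u^{-p}e^{-u}\,du$, where $\arg u$ varies continuously along the path and ends at $0$. For $z=we^{\pm\frac\pi2i}$, follow the segment $u=(w+t)e^{\pm\frac\pi2i}$, $0\le t\le L$. Then move horizontally to the imaginary axis, along a quarter circle to the positive real axis, and out to $+\infty$. As $L\to+\infty$, the last three pieces contribute $\mathcal O(L^{-\Re(p)})$: the horizontal one has fixed length $|\Im(w)|$, and Jordan's inequality applies on the arc. Hence
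\[
e^{\pm\frac\pi2ip}e^{\pm iw}\Gamma(1-p,we^{\pm\frac\pi2i})=\pm i\int_0^{+\infty}\frac{e^{\mp it}}{(w+t)^p}\,dt.
\]
Substitution into \eqref{Pidef} gives the result, because $\frac12(ie^{-it}-ie^{it})=\sin t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Backlund}
R.~J. Backlund, \"Uber die Nullstellen der Riemannschen Zetafunktion, \emph{Acta Math.} \textbf{41} (1918), 345--375.

\bibitem{Brent}
R.~P. Brent, On asymptotic approximations to the log-Gamma and Riemann--Siegel theta functions, arXiv:1609.03682.

\bibitem{Dingle}
R.~B. Dingle, \emph{Asymptotic Expansions: Their Derivation and Interpretation}, Academic Press, London, 1973.

\bibitem{Katsurada}
M. Katsurada, Power series and asymptotic series associated with the Lerch zeta-function, \emph{Proc. Japan Acad. Ser. A} \textbf{74} (1998), 167--170.

\bibitem{Mordell}
L.~J. Mordell, Poisson's summation formula and the Riemann zeta function, \emph{J. London Math. Soc.} \textbf{4} (1929), 285--291.

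\bibitem{Nemes}
G. Nemes, Error bounds for the asymptotic expansion of the Hurwitz zeta function, arXiv:1702.05316.

\bibitem{Nemes2}
G. Nemes, Asymptotic expansions for the generalised trigonometric integral and its zeros, arXiv:2412.19174.

\bibitem{NIST}
\emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov/}.

\bibitem{Olver}
F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{Paris}
R.~B. Paris, The Stokes phenomenon associated with the Hurwitz zeta function $\zeta(s,a)$, \emph{Proc. R. Soc. A} \textbf{461} (2005), 297--304.

\bibitem{Schoenberg}
I.~J. Schoenberg, Metric spaces and completely monotone functions, \emph{Ann. of Math.} \textbf{39} (1938), 811--841.

\bibitem{Stieltjes}
T.-J. Stieltjes, Sur le d\'eveloppement de $\log\Gamma(a)$, \emph{J. Math. Pures Appl.} (4) \textbf{5} (1889), 425--444.

\end{thebibliography}

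\end{document}
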